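\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\B}{\mathcal B}
\newcommand{\coB}{\mathcal B^\vee}
\newcommand{\bA}{\mathbb A}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Ccut}{\mathbb C^{cut}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Koszul duality]{A short proof of Koszul duality for algebras over infinity-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bar-cobar duality of Hoffbeck and Moerdijk between presheaves and conilpotent copresheaves on a category of trees. By exactness, it suffices to treat (co)presheaves concentrated at a single tree, and for these the duality follows from the acyclicity of a cube. The same argument applies to the unit and to the counit. We then lift the duality to algebras and coalgebras by a naturality argument. One assertion in the original lifting theorem, that the cobar construction takes every conilpotent $\infty$-coalgebra to an $\infty$-algebra, is false. We give a counterexample and prove a corrected version.
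\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the duality theorem on which Hoffbeck and Moerdijk~\cite{HM26} base their theory of algebras over linear $\infty$-operads. In that theory, an $\infty$-operad is a presheaf of chain complexes on a category $\bA$ of trees, whose morphisms record the contraction of inner edges. An algebra is a presheaf on a larger category $\bR$, in which one may also chop off top vertices. Both carry structure maps for the decompositions of a tree. The main theorem \cite[Proposition 4.1 and Theorem 5.1]{HM26} concerns the underlying presheaves alone.

\begin{theoremintro}
The cobar and bar constructions form an adjunction
$$\coB : CoPsh^c(\bR)\rightleftarrows Psh(\bR):\B .$$
For every conilpotent copresheaf $N$ and every presheaf $M$, the unit $N\to\B\coB N$ and the counit $\coB\B M\to M$ are quasi-isomorphisms.
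\end{theoremintro}

Chain complexes are unbounded, over a field $k$ of characteristic zero. The assumption on $k$ is implicit in~\cite{HM26}, where invariants and coinvariants of symmetric groups are identified, and the theorem fails in every other characteristic (Section~\ref{A:char}).

The original proof writes $\B\coB N$ as a triple complex, contracts its rows by signed homotopies, moves cycles along an infinite staircase, and solves the cycle equations in order to recognise the image of the unit. The counit is left to the reader. Our proof does not require computing either composite for a general (co)presheaf. Both functors are exact and preserve sums and unions, so one may assume that $M$ or $N$ is concentrated at one tree $T$. At $T$ itself, the unit and counit are then isomorphisms. At any other tree, one is left with a complex of faces of $T$. This complex is built out of cubes, and its acyclicity involves no calculation of signs. The argument applies to $\bA$ at the same time, so the operadic duality of~\cite{HM21} is not needed as an input.

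The passage to algebras rests on one further observation: the adjunction commutes with cutting a tree into pieces and with tensor products over the pieces. One can therefore apply $\B$ and $\coB$ to the structure maps themselves. The unit and counit respect the resulting structures because they are natural. This replaces the verifications in \cite[Sections 6 and 7, Appendix B]{HM26}, and gives the following.

\begin{theoremintro}
For a preoperad $X$, the duality lifts to one between conilpotent precoalgebras over $\B X$ and prealgebras over $X$. For an $\infty$-operad $X$, it restricts to one between filtered $\infty$-coalgebras and $\infty$-algebras.
\end{theoremintro}

\noindent (Theorem~\ref{Th:lift} is the precise statement.) The first sentence is \cite[Theorem 7.3(i),(ii)]{HM26}. The second is stated in \cite[Theorem 7.3(iii)]{HM26} without the word ``filtered''. In that form it holds for $\B$, as we prove, but it is false for $\coB$, as we show in Section~\ref{A:cobar}. The filtered $\infty$-coalgebras include all strict conilpotent coalgebras and the bar constructions of all $\infty$-algebras.

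\medskip

Several ingredients come from earlier work. The constructions, the description of the adjunction by twisting cocycles, the statement that the complex of faces is acyclic, and the decomposition of a morphism along a cut are all in \cite[Section 4, Lemmas 5.2, 6.1 and 8.2]{HM26}. We prove what we need of them. For $\bA$, the complex of faces is a single cube. This was used in~\cite{HM21}, and earlier by Livernet~\cite{Liv} to show that the category of trees and edge contractions is Koszul. Filtering a coalgebra so as to make its structure trivial is a standard method in Koszul duality. So is the use of filtered quasi-isomorphisms; see Hinich~\cite{Hin}, Lef\`evre-Hasegawa~\cite{LH}, Vallette~\cite{Val} and Robert-Nicoud~\cite[Section 3.3]{RN}. The duality itself resembles Verdier duality on a cell complex, cf.~\cite[Section 3.5]{GK} and~\cite{Curry}. What we add is the reduction of the theorem for $\bR$ to a single tree, the decomposition of its complexes of faces into cubes, and the formal treatment of the lifting, with its correction.

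\section{Trees and their faces}\label{S:trees}

\subsection{The categories $\bA$ and $\bR$}

Trees are finite and rooted, with the root at the bottom, and every vertex has at least two inputs. We write $|T|$ for the number of vertices of $T$. The tree $\eta$ has no vertices and one edge, which is both its root and its leaf. An edge is \emph{inner} if it is neither the root nor a leaf, and a \emph{top vertex} is one whose inputs are all leaves.

A \emph{pruning} of $T$ is a subtree obtained by successively chopping off top vertices, possibly none or all. By a \emph{face} of $T$ we mean a tree $S$ obtained from a pruning by contracting some of its inner edges. We identify $S$ with its set of edges. The pruning is then recovered as the set $\bar S$ of edges of $T$ lying at or below an edge of $S$. The faces of $S$ are the faces of $T$ contained in $S$.

A morphism $S\to T$ in $\bR$ is an isomorphism of $S$ onto a face of $T$. It belongs to $\bA$ if it sends leaves to leaves. If a composite in $\bR$ belongs to $\bA$, so do both factors. \emph{Throughout the paper, $\bC$ denotes either $\bA$ or $\bR$.}

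\subsection{Orientations}

Let $L(T)$ be the top exterior power of the vector space spanned by the non-leaf edges of $T$. We give each edge degree $-1$, so $L(T)$ is a line in degree $-|T|$.

A morphism $d:T\to T'$ is \emph{elementary} if $|T'|=|T|+1$. Then $T$ arises from $T'$ by one operation at an edge $a$: either $a$ is contracted, or a top vertex with output $a$ is chopped off. In both cases, the non-leaf edges of $T'$ are those of $T$ together with~$a$. Define $d_\sharp:L(T)\to L(T')$ by
$$d_\sharp e=a\wedge d(e)\ \text{ for a contraction},\qquad d_\sharp e=-a\wedge d(e)\ \text{ for a chop}.$$

\begin{lemma}\label{L:square}
If $R$ is a face of $T$ with $|R|=|T|-2$, then $\sum_S d'_\sharp d_\sharp=0$, where the sum is over the faces $S$ strictly between them and $R\xrightarrow{d}S\xrightarrow{d'}T$ are the inclusions.
\end{lemma}

\begin{proof}
A term is a way of passing from $T$ to $R$ by an operation at an edge $a$, followed by one at an edge $b$. Suppose the second is a chop and $a$ lies above $b$. Then $a$ is the only inner edge of $T$ above $b$. The first operation can be either a contraction or a chop, and these two terms cancel. In all other cases the two operations can be performed in the opposite order, and the terms cancel because $a\wedge b=-b\wedge a$.
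\end{proof}

\subsection{Weighted sums}

Let $f$ be a function of the elementary morphisms $d:T\to T'$ in $\bC$ with a fixed source, invariant under isomorphisms of $T'$. Put
$$\int_d f(d)=\sum_{[d]}\frac{f(d)}{|\Aut(d)|}=\sum_{[T']}\frac1{|\Aut(T')|}\sum_{d:T\to T'}f(d).$$
Brackets denote isomorphism classes, and $[d]$ and $\Aut(d)$ are taken in the category $T/\bC$ of objects under $T$. For a morphism $\gamma:T\to U$ and an invariant function $f$ of its factorisations, we have
\begin{equation}\label{E:count}
\int_d\ \sum_{\beta\,:\,\beta d=\gamma}f(d,\beta)=\sum_S f(T\to S,\ S\subseteq U),
\end{equation}
where $S$ ranges over the faces of $U$ which contain $\gamma(T)$ and have $|T|+1$ vertices. Indeed, such a face is, if isomorphic to $T'$, the image of exactly $|\Aut(T')|$ morphisms $\beta:T'\to U$, and each of these determines $d$.

\section{The bar and cobar functors}\label{S:adj}

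In this section we recall the constructions of \cite[Section 4]{HM26} and check that they are adjoint.

\subsection{Presheaves and copresheaves}

A \emph{presheaf} is a contravariant functor from $\bC$ to chain complexes, and a \emph{copresheaf} is a covariant one. Quasi-isomorphisms are defined treewise. A copresheaf $N$ is \emph{conilpotent} if each $y\in N(S)$ is killed by all $\alpha:S\to T$ with $|T|$ sufficiently large. This is automatic on $\bA$, since there are only finitely many trees with a given number of leaves, up to isomorphism. We write $Psh(\bC)$ for the category of presheaves and $CoPsh^c(\bC)$ for that of conilpotent copresheaves.

\subsection{The two complexes}

For $N\in CoPsh^c(\bC)$ and $M\in Psh(\bC)$, set
\begin{align*}
\coB(N)(S)&=\Big(\bigoplus_{\alpha:S\to T}N(T)\otimes L(T)\Big)_{coinv},\\
\B(M)(S)&=\Big(\bigoplus_{\alpha:S\to T}\Hom(L(T),M(T))\Big)^{inv}.
\end{align*}
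Here $T$ runs over one tree in each isomorphism class, and (co)invariants are taken for the groups $\Aut(T)$. We write $[\alpha,y\otimes e]$ for generators of the first space and $\omega=(\omega_\alpha)$ for elements of the second, and extend this notation to all targets $T$ by transport along isomorphisms. The differentials are
\begin{align*}
\partial[\alpha,y\otimes e]&=[\alpha,\partial y\otimes e]+(-1)^{y}\int_d[d\alpha,\,d_*y\otimes d_\sharp e],\\
(\partial\omega)_\alpha(e)&=\partial(\omega_\alpha(e))-(-1)^{\omega}\int_d d^*\omega_{d\alpha}(d_\sharp e),
\end{align*}
where an element in an exponent stands for its degree. The integrals are finite, because $N$ is conilpotent and $\omega$ has finite support. In $\partial^2$ the mixed terms cancel. The terms of the double integral with a given composite $d'd$ add up to zero by~\eqref{E:count} and Lemma~\ref{L:square}. Thus $\partial^2=0$.

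The formulas $\beta^*[\alpha,z]=[\alpha\beta,z]$ and $(\beta_*\omega)_\alpha=\omega_{\alpha\beta}$ make $\coB N$ a presheaf and $\B M$ a copresheaf. The latter is conilpotent, again by finiteness of supports.

\begin{remark}\label{R:conventions}
For $\bC=\bR$ these are the complexes of~\cite{HM26}, after multiplying $\omega_\alpha$ by $(-1)^{|T|}$. Our weights are those for which the norm map identifies the differential of $\B M$ with the sum over faces in \cite[Section 4.2]{HM26}. For $\bC=\bA$, only inner edges are enumerated in~\cite{HM26}. The root edge in $L(T)$ accounts for the suspensions used there, so our $\B X$ and $\coB Y$ are its $\B(sX)$ and $\coB(s^{-1}Y)$.
\end{remark}

\subsection{The adjunction}

\begin{prop}\label{P:adj}
The functor $\coB$ is left adjoint to $\B$. The unit and counit are given by
$$u(y)_\alpha(e)=[1,\alpha_*y\otimes e],\qquad \varepsilon[\alpha,\omega\otimes e]=\alpha^*\omega_1(e).$$
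\end{prop}

\begin{proof}
Ignore the differentials at first. Natural maps $\varphi:\coB N\to M$ and $\psi:N\to\B M$ both correspond bijectively to families of maps $t:N(T)\otimes L(T)\to M(T)$ which are natural for isomorphisms, by
$$\varphi[\alpha,y\otimes e]=\alpha^*t(y\otimes e),\qquad \psi(y)_\alpha(e)=t(\alpha_*y\otimes e).$$
Conilpotence ensures that $\psi(y)$ has finite support. Now put
$$D(y\otimes e)=\partial t(y\otimes e)-t(\partial y\otimes e)-(-1)^y\int_d d^*t(d_*y\otimes d_\sharp e).$$
Then $(\partial\varphi-\varphi\partial)[\alpha,y\otimes e]=\alpha^*D(y\otimes e)$ and $(\partial\psi y-\psi\partial y)_\alpha(e)=D(\alpha_*y\otimes e)$. So each of $\varphi$ and $\psi$ is a chain map exactly when $D=0$. Taking $\varphi$ or $\psi$ to be the identity gives $u$ and $\varepsilon$.
\end{proof}

\section{Duality for presheaves}\label{S:duality}

We now prove the main theorem, for $\bR$ and $\bA$ together.

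\begin{theorem}\label{Th:duality}
For all $N\in CoPsh^c(\bC)$ and $M\in Psh(\bC)$, the maps $u:N\to\B\coB N$ and $\varepsilon:\coB\B M\to M$ are quasi-isomorphisms.
\end{theorem}

\subsection{The complex of faces}

For a face $R$ of $T$, let
$$K(R,T)=\bigoplus_{R\subseteq S\subseteq T}L(S),$$
where $S$ ranges over faces and the differential is the sum of the maps $d_\sharp$ for the elementary inclusions. This is a complex by Lemma~\ref{L:square}.

Call a complex a \emph{cube} on a finite set $J$ if it is a sum of lines indexed by the subsets of $J$, and the non-zero components of its differential are exactly those which add one element. A cube on a non-empty set is acyclic: the components which add a fixed element exhibit it as the cone of an isomorphism.

\begin{lemma}\label{L:faces}
If $R\neq T$, then $K(R,T)$ is acyclic.
\end{lemma}

\begin{proof}
For a pruning $P$ of $T$ containing $R$, let $J(P)$ be the set of inner edges of $P$ which are not in $R$. The faces $S\supseteq R$ with $\bar S=P$ correspond to the subsets of $J(P)$, by $S\mapsto S\cap J(P)$. Since $J(P)$ grows with $P$, the faces with $J(\bar S)\ne\emptyset$ span a subcomplex $K'$. Filter it by $|\bar S|$. The filtration is finite and its layers are sums of cubes on non-empty sets $J(P)$, so $K'$ is acyclic.

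The quotient by $K'$ is spanned by the prunings $P\supseteq R$ all of whose inner edges lie in $R$. Such a $P$ contains $\bar R$, so the quotient is zero unless $R=\bar R$. In that case, let $V$ be the set of vertices of $T$ whose output is a leaf of $R$. It is non-empty because $R\ne T$. The prunings in question are obtained by adding an arbitrary subset of $V$ to $R$. So the quotient is a cube on $V$, and is acyclic too.
\end{proof}

\subsection{Reduction to a single tree}

Write $P_T=k[\bC(-,T)]$ for the presheaf represented by $T$, and $I_T$ for its treewise linear dual, which is a conilpotent copresheaf.

\begin{lemma}\label{L:rep}
If $R\not\cong T$, then $\coB(I_T)(R)$ and $\B(P_T)(R)$ are acyclic.
\end{lemma}

\begin{proof}
The space $I_T(S)$ has a basis $\delta_\beta$ indexed by the morphisms $\beta:S\to T$, and $d_*\delta_\beta=\sum_{\beta'd=\beta}\delta_{\beta'}$. So $\coB(I_T)(R)$ is spanned by elements $[\alpha,\delta_\beta\otimes e]$ for pairs $R\xrightarrow{\alpha}S\xrightarrow{\beta}T$. Each pair is uniquely isomorphic to exactly one pair in which $\beta$ is the inclusion of a face. Applying~\eqref{E:count} to the differential, we find an isomorphism of complexes
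$$\coB(I_T)(R)\cong\bigoplus_{\gamma:R\to T}K(\gamma(R),T).$$
The right hand side is acyclic by Lemma~\ref{L:faces}. By the definitions, $\B(P_T)(R)$ is the linear dual of $\coB(I_T)(R)$, so it is acyclic as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:duality}]
Suppose first that $M$ and $N$ are \emph{concentrated at $T$}, that is, vanish on all trees not isomorphic to $T$. Then the integrals in the differentials of $\B M$ and $\coB N$ vanish, and
$$\B M=(W\otimes I_T)^{\Aut(T)},\qquad \coB N=(W'\otimes P_T)_{\Aut(T)},$$
where $W=\Hom(L(T),M(T))$ and $W'=N(T)\otimes L(T)$. By averaging over $\Aut(T)$, it follows that $\coB\B M$ is a retract of $W\otimes\coB I_T$ and that $\B\coB N$ is a retract of $W'\otimes\B P_T$. At a tree $R\not\cong T$ both are acyclic by Lemma~\ref{L:rep}, while $M(R)=N(R)=0$. At $T$, the counit and unit are the canonical maps
$$\Hom(L(T),M(T))\otimes L(T)\to M(T),\qquad N(T)\to\Hom(L(T),N(T)\otimes L(T)).$$
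These are isomorphisms because $L(T)$ is a line. So the theorem holds in this case.

The functors $\B$ and $\coB$ are built from direct sums and (co)invariants of finite groups. Hence they are exact and preserve direct sums and increasing unions, and the conclusion of the theorem passes to extensions, direct sums and increasing unions. A (co)presheaf on which all non-isomorphisms act by zero is a direct sum of concentrated ones. It therefore suffices to give exhaustive filtrations $0=F_0\subseteq F_1\subseteq\cdots$ of $M$ and $N$ such that every non-isomorphism maps $F_n$ into $F_{n-1}$. Since non-isomorphisms increase the number of vertices, we can take
\begin{align*}
F_nM(S)&=M(S)\ \text{ if }|S|<n,\ \text{ and }0\text{ otherwise},\\
F_nN(S)&=\{\,y : \alpha_*y=0\text{ for all }\alpha:S\to T\text{ with }|T|\ge|S|+n\,\}.
\end{align*}
The second filtration is exhaustive precisely because $N$ is conilpotent.
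\end{proof}

\begin{remark}
The homotopy $h$ in the proof of \cite[Lemma 5.2]{HM26} cannot be substituted for the proof of Lemma~\ref{L:faces}. When $R$ is a pruning, $h$ grafts a vertex onto a fixed leaf $a$ of $R$, and is zero on faces in which $a$ is inner. So $\partial h$ and $h\partial$ both vanish on any face with at least two vertices above $a$.
\end{remark}

\section{Duality for algebras}\label{S:alg}

In this section we express the structure maps of \cite[Section 2]{HM26} as morphisms of (co)presheaves, and then apply the adjunction to these morphisms.

\subsection{Trees with a cut}

A \emph{cut} $c$ of $T$ is the set of leaves of a pruning $T_0$. It divides $T$ into $T_0$ and the trees $T_\ell$ with root $\ell\in c$ lying above it. Morphisms send cuts to cuts. Let $\Ccut$ be the category of pairs $(T,c)$ and cut-preserving morphisms in $\bC$, and let $g:\Ccut\to\bC$ forget the cut. For presheaves $X$ on $\bA$ and $M$ on $\bC$, define a presheaf on $\Ccut$ by
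$$(X\boxtimes M)(T,c)=X(T_0)\otimes\bigotimes_{\ell\in c}M(T_\ell).$$
We use the same notation for copresheaves. Tensor factors are permuted by the Koszul sign rule.

A morphism $\alpha:T\to U$ determines the cut $\alpha(c)$ of $U$. It restricts to a morphism $T_0\to U_0$ in $\bA$ and morphisms $T_\ell\to U_{\alpha(\ell)}$ in $\bC$. Conversely, any family of morphisms of this kind can be grafted together. Thus
\begin{equation}\label{E:under}
T/\bC\ \cong\ (T,c)/\Ccut\ \simeq\ T_0/\bA\times\prod_{\ell\in c}T_\ell/\bC .
\end{equation}
By the first isomorphism, Section~\ref{S:adj} applies without change to $\Ccut$, with $L(T,c)=L(T)$.

\begin{lemma}\label{L:cut}
The functors $\B$ and $\coB$ commute with $g^*$, and there are natural isomorphisms
$$\B(X\boxtimes M)\cong\B X\boxtimes\B M,\qquad \coB(Y\boxtimes N)\cong\coB Y\boxtimes\coB N$$
for presheaves $X,M$ and conilpotent copresheaves $Y,N$. Under these identifications $u_{g^*N}=g^*u_N$ and $u_{Y\boxtimes N}=u_Y\boxtimes u_N$, and likewise for $\varepsilon$.
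\end{lemma}

\begin{proof}
Conilpotence at an object, and the values there of $\B$, $\coB$, $u$ and $\varepsilon$, involve only the category under that object. So~\eqref{E:under} gives the statements about $g^*$, and shows that $Y\boxtimes N$ is conilpotent.

For any tree $U$ with a cut, the non-leaf edges of the pieces partition those of $U$. The wedge product is therefore an isomorphism
\begin{equation}\label{E:wedge}
L(U_0)\otimes\bigotimes_\ell L(U_\ell)\cong L(U).
\end{equation}
Tensor products commute with direct sums and with (co)invariants of products of finite groups. Hence \eqref{E:under} and~\eqref{E:wedge} give the required isomorphisms of graded (co)presheaves.

An elementary morphism $d$ out of $U$ is elementary on one piece and an isomorphism on the others. On that piece it is of the same kind, contraction or chop, and has the same automorphism group. Being left multiplication by $\pm a$, the map $d_\sharp$ corresponds under~\eqref{E:wedge} to $1\otimes\cdots\otimes d_\sharp\otimes\cdots\otimes1$. So both differentials are those of the tensor products. Finally, $u$ and $\varepsilon$ are composed of the maps $\alpha_*$, $\alpha^*$ and the (co)evaluation maps of the lines $L(U)$, all of which are computed factorwise.
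\end{proof}

\subsection{Operads, algebras and their duals}

A \emph{preoperad} is a presheaf $X$ on $\bA$ with $X(\eta)=k$, and a \emph{prealgebra} over it is a presheaf $M$ on $\bR$, equipped respectively with morphisms
$$\theta:g^*X\to X\boxtimes X,\qquad \theta:g^*M\to X\boxtimes M.$$
These must be \emph{unital}: $\theta$ is the canonical isomorphism at the cut consisting of the root, and for $X$ also at the cut consisting of all leaves. They must also be \emph{associative}: for two nested cuts, the result of decomposing along both is independent of the order. \emph{Precooperads} and \emph{precoalgebras} are defined in the same way with copresheaves.

These are the notions of~\cite{HM26}. For (co)operads, our $\theta$ is obtained by iterating the structure maps for single graftings, which are recovered at the cuts where all but one of the $T_\ell$ are $\eta$. When all the maps $\theta$ are quasi-isomorphisms, one speaks of \emph{$\infty$-(co)operads} and \emph{$\infty$-(co)algebras} over them. When they are isomorphisms, the structures are called \emph{strict}. A morphism of preoperads $f:X\to X'$ turns an $X$-prealgebra $M$ into an $X'$-prealgebra $f_!M$, with structure map $(f\boxtimes1)\theta$.

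\subsection{Filtered quasi-isomorphisms}

For a conilpotent copresheaf $Q$ on $\Ccut$, let $Q_{\le n}$ be the subcopresheaf of elements killed by every morphism to a tree with more than $n$ leaves. It vanishes on such trees, and $Q=\bigcup_nQ_{\le n}$. A map $Q\to Q'$ is a \emph{filtered quasi-isomorphism} if each $Q_{\le n}\to Q'_{\le n}$ is a quasi-isomorphism. It is then a quasi-isomorphism itself. We call a conilpotent $\infty$-coalgebra \emph{filtered} if its structure map is a filtered quasi-isomorphism. Strict conilpotent coalgebras clearly have this property.

\begin{lemma}\label{L:filtered}
On $\Ccut$, the functor $\B$ sends quasi-isomorphisms to filtered quasi-isomorphisms, and $\coB$ sends filtered quasi-isomorphisms to quasi-isomorphisms.
\end{lemma}

\begin{proof}
Morphisms never decrease the number of leaves, so $(\B M)_{\le n}$ consists of the families supported on targets with at most $n$ leaves. Thus each value of $(\B M)_{\le n}$ or of $\coB(Q_{\le n})$ involves only finitely many targets $T$, and has a finite filtration by~$|T|$. The integrals vanish on the layers. These are therefore sums of (co)invariants of shifted values of $M$ or $Q_{\le n}$, and preserve quasi-isomorphisms. For $\coB$, it remains to take the union over $n$.
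\end{proof}

\subsection{Lifting the adjunction}

\begin{theorem}\label{Th:lift}
Let $X$ be a preoperad.
\begin{enumerate}
\item[(i)] The copresheaf $\B X$ is a precooperad, $\varepsilon:\coB\B X\to X$ is a morphism of preoperads, and the adjunction on $\bR$ lifts to an adjunction
$$\varepsilon_!\coB: Precoalg^c(\B X)\rightleftarrows Prealg(X):\B$$
between conilpotent precoalgebras and prealgebras.
\item[(ii)] Its unit and counit are quasi-isomorphisms.
\item[(iii)] If $X$ is an $\infty$-operad, then $\B X$ is an $\infty$-cooperad, and the adjunction restricts to filtered $\infty$-coalgebras over $\B X$ and $\infty$-algebras over $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider pairs $(X,M)$ of a preoperad and a prealgebra over it, and pairs $(Y,N)$ of a precooperad and a conilpotent precoalgebra over it. By Lemma~\ref{L:cut}, applying $\B$ and $\coB$ to the structure maps gives
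$$\B\theta:g^*\B M\to\B X\boxtimes\B M,\qquad \coB\theta:g^*\coB N\to\coB Y\boxtimes\coB N,$$
and similarly for $X$ and $Y$ themselves, with $\B X(\eta)=\coB Y(\eta)=k$. At $(T,c)$, these maps act on the term indexed by $\alpha:T\to U$ by applying $\theta$ at the cut $\alpha(c)$ and splitting $L(U)$ by~\eqref{E:wedge}. Now $\alpha$ preserves the root cut and the nesting of cuts, and also the cut of all leaves if it lies in $\bA$. The wedge product is associative and graded commutative. So unitality and associativity are inherited term by term, and $\B$ and $\coB$ are functors on pairs.

By Lemma~\ref{L:cut} again, the naturality of $u$ and $\varepsilon$ with respect to the morphism $\theta$ reads
$$\B\coB\theta\circ g^*u=(u\boxtimes u)\circ\theta,\qquad \theta\circ g^*\varepsilon=(\varepsilon\boxtimes\varepsilon)\circ\coB\B\theta .$$
This says that $u$ and $\varepsilon$ are morphisms of pairs. The triangle identities hold on the underlying (co)presheaves, so the functors on pairs are adjoint. In particular, morphisms $(\coB\B X,\coB N)\to(X,M)$ with first component $\varepsilon$ correspond to morphisms $(\B X,N)\to(\B X,\B M)$ with first component the identity. This proves~(i). The underlying maps of the unit and counit are unchanged, so (ii) is Theorem~\ref{Th:duality}.

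For (iii), Lemma~\ref{L:filtered} shows that $\B X$ is an $\infty$-cooperad, and that $\B M$ is a filtered $\infty$-coalgebra for every $\infty$-algebra $M$. Conversely, let $N$ be a filtered $\infty$-coalgebra. The structure map of $\varepsilon_!\coB N$ is $(\varepsilon\boxtimes1)\circ\coB\theta$. Here $\coB\theta$ is a quasi-isomorphism by Lemma~\ref{L:filtered}, and $\varepsilon\boxtimes1$ is one by Theorem~\ref{Th:duality} for $\bA$ and the K\"unneth formula.
\end{proof}

\appendix

\section{Some remarks on the hypotheses}

The two examples below are not used in the proofs. They show that neither the word ``filtered'' nor the assumption on the characteristic can be omitted.

\subsection{The cobar construction of an $\infty$-coalgebra}\label{A:cobar}

The classical cobar construction does not preserve quasi-isomorphisms \cite[Section 2.4]{LV}. The same phenomenon gives a counterexample to \cite[Proposition 6.6(ii) and Theorem 7.3(iii)]{HM26}.

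\begin{prop}
For every $\infty$-operad $X$, there is a conilpotent $\infty$-coalgebra $N$ over $\B X$ such that $\varepsilon_!\coB N$ is not an $\infty$-algebra.
\end{prop}

\begin{proof}
Choose morphisms $U_1\to U_2\to\cdots$ in $\bR$ with $|U_n|=n$, and let $M=\bigcup_nP_{U_n}$. Let $\theta$ be the canonical isomorphism at root cuts and zero at all other cuts. Morphisms preserve this distinction, so $\theta$ is natural. It is also associative: this is trivial if the lower cut is the root, and both sides vanish otherwise. Thus $M$ is an $X$-prealgebra. It is not an $\infty$-algebra, since $M(U_1)$ has non-zero homology and $\theta=0$ at the cut of all leaves of $U_1$.

Put $N=\B M=\bigcup_n\B P_{U_n}$. By Lemma~\ref{L:rep}, $\B(P_{U_n})(R)$ is acyclic for $n>|R|$, so $N(R)$ is acyclic for every $R$. The structure maps of $N$ are therefore maps between acyclic complexes, and $N$ is an $\infty$-coalgebra. But $\varepsilon_!\coB N\to M$ is a quasi-isomorphism of prealgebras. If its source were an $\infty$-algebra, then $M$ would be one too, by the K\"unneth formula.
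\end{proof}

\subsection{Positive characteristic}\label{A:char}

Suppose $k$ has characteristic $p>0$, and define the graded spaces $\B M$ by invariants and $\coB N$ by coinvariants, as above and in~\cite{HM26}. Let $n=2p$, and let $W\subset k^n$ be the representation of $\Sigma_n$ on the vectors whose coordinates add up to zero. Its invariants are the constant vectors. Its coinvariants vanish: the generators $e_i-e_j$ all have the same class $x$, and $e_1-e_3=(e_1-e_2)+(e_2-e_3)$ gives $x=2x$. Let $M$ be the presheaf on $\bR$ concentrated at the tree with one vertex and $n$ leaves, with value $W$. Up to grading,
$$\coB\B(M)(\eta)=W^{\Sigma_n}\oplus W_{\Sigma_n}$$
is one-dimensional, whereas $M(\eta)=0$. So no choice of differentials makes the counit a quasi-isomorphism.

\end{document}
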